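\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{thmskew}{Theorem \ref{thm:skew}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\lk}[2]{\langle #1=#2\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Tropical ideals and Bergman fans of rank three]{Tropical ideals realise no new Bergman fans in rank three}
\author{Claude}
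\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Rinc\'on showed that the Bergman fan of a matroid, with weight one on its maximal cones, need not be the variety of a tropical ideal. We determine exactly when it is in rank three, the first rank in which the question is non-trivial: this happens if and only if the matroid is representable over a field. Equivalently, a matroid of rank three has symmetric powers of all orders if and only if it is representable. In arbitrary rank, we prove that if a tropical ideal realises the Bergman fan of a matroid with two skew circuits of size at least three, then every connected component of that matroid is representable over a division ring.
\end{abstract}

\maketitle

\section{Introduction}

A tropical ideal, in the sense of Maclagan and Rinc\'on \cite{MR18}, is an ideal of tropical polynomials whose part of bounded degree is, for every bound, the set of vectors of a valuated matroid. No field appears in this definition, and many tropical ideals are not tropicalisations of classical ideals. Their varieties nevertheless resemble tropicalised algebraic varieties: they are finite polyhedral complexes, weighted and balanced in top dimension \cite{MR18,MR22}. Draisma and Rinc\'on \cite{DR21} asked which balanced complexes occur. The basic test case is the Bergman fan $\B(M)$ of a matroid $M$ \cite{AK06}, for which the classical answer is known: it is the tropicalisation of an algebraic variety exactly when $M$ is representable over a field.

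\begin{question}\label{que:main}
For which loopless matroids $M$ is $\B(M)$, with weight one on all maximal cones, the variety of a tropical ideal?
\end{question}

Following Anderson \cite{And24}, we call these matroids {\em tropically realisable}; weighted complexes are compared up to common refinement. Draisma and Rinc\'on proved that $V_8\oplus U_{2,3}$ is not tropically realisable, where $V_8$ is the V\'amos matroid. They used the theorem of Las Vergnas \cite{LV81} that the two summands have no tensor product. Anderson then showed that tropical realisability is closed under minors, and that it is equivalent to having symmetric powers of all orders \cite[Theorems 1.4 and 1.5]{And24}. Such powers go back to Lov\'asz \cite{Lov77} and to Mason \cite{Mas81}, who already had a configuration without high symmetric powers; see \cite{JT26} for a comparison of the definitions. Recently Nakajima \cite{Nak26} proved that $V_8$ itself has no second symmetric power.

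These results exclude particular matroids and families of matroids. Our main theorem answers Question~\ref{que:main} completely in the smallest rank in which non-representable matroids exist.

\begin{thmmain}
Let $M$ be a loopless matroid of rank three. Then $\B(M)$, with weight one on all maximal cones, is the variety of a tropical ideal if and only if $M$ is representable over a field.
\end{thmmain}

So the axioms for tropical ideals imply every incidence theorem that holds in the projective planes over all fields, including those, such as the theorem of Pappus, that depend on commutativity. By contrast, every matroid of rank three has a tensor product with every uniform matroid \cite{BGILPS}.

The same method gives a result in all ranks. Two sets in a matroid are {\em skew} if the rank of their union is the sum of their ranks.

\begin{thmskew}
Let $M$ be a tropically realisable matroid having two skew circuits, each with at least three elements. Then every connected component of $M$ is representable over a division ring.
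\end{thmskew}

This applies to every direct sum of two matroids whose simplifications are not free. In the example $V_8\oplus U_{2,3}$, one may therefore replace $V_8$ by any connected matroid that has no representation over a division ring.

In the proofs, a tropical ideal is viewed as a translation-invariant matroid on Laurent monomials. The translates of two circuits of $M$ form a product of two trees in this matroid (Section~\ref{sec:basics}). This product contains a book with three pages, in which, as is well known, every finite graph embeds. We use it to connect translates of the relations of $M$ into arbitrary systems of equations, and we show that these systems form a projective geometry (Section~\ref{sec:linear}). In rank three this represents the monomials of degree two over a division ring, and the identity $ef=fe$ then produces a commutative field (Section~\ref{sec:planes}).

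Two ingredients have precedents. B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGILPS} characterised the connected matroids representable over a division ring as those having all iterated tensor products with $U_{2,3}$. We follow their strategy of adjoining intersections of flats and applying the Veblen--Young theorem, although a tropical ideal does not come with such tensor products. The commutativity argument is modelled on the classical theorem of Gallucci on transversals to skew lines in three-space.

\section{Definitions and basic results}\label{sec:basics}

Apart from $M$, our matroids may be countably infinite, and they are always finitary. We write $\rk(Y\mid X)$ for the rank of $Y$ after contracting $X$, and we call $H$ {\bf independent over} $X$ if it is independent after contracting $X$. In that case, contracting $H$ does not change the matroid on $\cl(X)$; we use this constantly. Calling a list of elements independent includes the assertion that they are distinct.

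We identify the ground set $E$ of $M$ with a set of variables. A monomial is a Laurent monomial in $E$, and $\Mon$ denotes the set of {\bf ordinary} monomials, those without negative exponents. The following proposition is all that we need from tropical geometry.

\begin{proposition}\label{pro:N}
If $M$ is tropically realisable, then there is a matroid $\N$ on the set of all monomials such that
\begin{enumerate}
\item[(N1)] multiplication by any monomial is an automorphism of $\N$;
\item[(N2)] the restriction of $\N$ to $E$ is $M$; and
\item[(N3)] the ordinary monomials in any basis of $M$ are independent in $\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r=\rk M$. There is a homogeneous tropical ideal $J$, saturated with respect to the product of the variables, such that the matroid of $J_1$ is $M$ and the matroid of $J_d$ has rank $\binom{r+d-1}{d}$ for all $d$. This is the first half of the proof of \cite[Theorem 5.2]{DR21}, which applies to any loopless matroid; see also \cite[Theorem 1.4]{And24}. Take the direct sum of these matroids. By saturation, multiplication by a variable preserves both independence and dependence, so clearing denominators extends it to a matroid $\N$ satisfying (N1) and (N2). From (N1) we get
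\begin{equation}\label{eq:product}
\cl(X)\cdot\cl(Y)\subseteq\cl(XY).
\end{equation}
Hence the $\binom{r+d-1}{d}$ ordinary monomials of degree $d$ in a basis of $M$ span the matroid of $J_d$, so they are independent.
\end{proof}

Properties (N1)--(N3) pass to restrictions of $M$, and parallel elements do not affect representability. For the rest of this section, $M$ is simple and $\N$ satisfies (N1)--(N3). The next lemma is a variant of the flat property of symmetric powers \cite{And24,JT26}.

\begin{lemma}\label{lm:pole}
Let $S\cup\{b\}$ be independent in $M$, with $b\notin S$, and let $m$ be a monomial in which $b$ has exponent $j$. Then $mS$ is independent over the set of monomials in which $b$ has exponent greater than $j$.
\end{lemma}

\begin{proof}
For a variable $c\neq b$, choose a basis of $M$ containing $b$ and $c$. Each of $b\Mon$, $c\Mon$ and $bc\Mon$ is spanned by the monomials in this basis that it contains, and those divisible by $b$ but not by $c$ are independent over $c\Mon$. So for finite $X\subseteq\Mon$,
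\[ \rk(cX\mid b\Mon)=\rk(cX\mid bc\Mon)=\rk(X\mid b\Mon). \]
If $m$ is ordinary and $j=0$, this gives $\rk(mS\mid b\Mon)=\rk(S\mid b\Mon)$, which is $|S|$ by (N3). The general case follows from (N1), as a dependence involves only finitely many monomials.
\end{proof}

\begin{lemma}\label{lm:products}
Let $U_i,U_i'$, for $i=1,\dots,k$, be finite sets of monomials such that the list of all products $uu'$ with $u\in U_i$, $u'\in U_i'$ and $1\le i\le k$ is independent. This remains true if $U_i$ and $U_i'$ are replaced by independent subsets of $\cl(U_i)$ and $\cl(U_i')$.
\end{lemma}

\begin{proof}
Extend the subsets to bases of these flats. The new list of products is as long as the old one, and spans it by \eqref{eq:product}.
\end{proof}

\begin{definition}
Let $a,b,d$ be distinct elements of a circuit $C$ of $M$, and let $m$ be a monomial. The {\bf arm} from $m$ with {\bf direction} $a/b$, {\bf pole} $b$ and {\bf label} $d$ is the infinite path with vertices $v_k=m(a/b)^k$, $k\geq0$. The circuit $v_kb^{-1}C$ of $\N$ contains $v_k$ and $v_{k+1}$. We call its element $v_kd/b$ the {\bf edge} between them, and its other $|C|-3$ elements {\bf fillers}.
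\end{definition}

\begin{lemma}\label{lm:arms}
Let $X\subseteq\Mon$ be independent. Take arms with distinct poles, each starting at an element of $X$ that is not divisible by its pole. Then $X$, the remaining vertices and the fillers are together independent.
\end{lemma}

\begin{proof}
Add the arms one after another, one step at a time. Step $k$ of an arm with pole $b$ adds $v_kb^{-1}(C\setminus\{b,d\})$. In $v_kb^{-1}$ the exponent of $b$ is $-k-1$, and in all earlier monomials it is at least $-k$. Apply Lemma~\ref{lm:pole}.
\end{proof}

\begin{definition}
A {\bf spider} is a tree consisting of finitely many infinite paths, its arms, with a common first vertex, its root. A {\bf grid} is the Cartesian product of two spiders, at least one of which has three or more arms. A finite disjoint union $G$ of grids is {\bf drawn} in a matroid if an element is assigned to each vertex, to each edge, and to each square (the {\bf centre} of that square) in such a way that
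\begin{itemize}
\item the vertices are independent;
\item each edge forms a three-element circuit with its ends; and
\item each centre forms a three-element circuit with either pair of opposite sides.
\end{itemize}
\end{definition}

\begin{lemma}\label{lm:draw}
Consider finitely many grids $T_i\times T_i'$ whose factors are made of arms in $\N$. Suppose that the list of all products of a vertex or filler of $T_i$ with a vertex or filler of $T_i'$, over all $i$, is independent. Contract those products that involve a filler. Then multiplication draws the disjoint union of the grids in the resulting matroid, the centres being the products of two edges.
\end{lemma}

\begin{proof}
The vertices stay independent. By \eqref{eq:product}, the product of a filler with an edge of the other factor becomes a loop. Multiply a circuit $v_kb^{-1}C$ by a vertex or an edge of the other factor. After contraction, we obtain a triple as in the definition in which each element is spanned by the other two. Each such triple contains two independent elements, namely two vertices or two disjoint edges, so it is a circuit.
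\end{proof}

\begin{lemma}\label{lm:cycles}
Let $G$ be drawn in a matroid. The edges of a forest in $G$, together with one vertex from each of its trees, are independent. The edges of a cycle form a circuit.
\end{lemma}

\begin{proof}
For a finite forest, the listed elements span its vertices and are equal to them in number. The sides of a square have rank at most three, since the spans of both opposite pairs contain the centre. So each side is spanned by the other three. Now let $T_0\times T_0'$ be a product of finite subtrees, with $n$ vertices. All copies of $T_0$ and one copy of $T_0'$ form a spanning tree, and square by square this tree spans all edges. So the edges have rank $n-1$. If a cycle in $T_0\times T_0'$ were independent, attaching the other vertices one by one would give $n$ independent edges, a contradiction.
\end{proof}

\section{Grids and linear sets}\label{sec:linear}

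In this section, $G$ is a finite disjoint union of grids drawn in an arbitrary matroid $N$. We fix a family $\Omega$ of pairwise disjoint finite subtrees of $G$, called {\bf terminals}. We require that the terminals have pairwise disjoint {\bf exits}; an exit is an infinite path that starts in the terminal and meets no terminal after its first vertex. The {\bf sort} of a terminal is the grid containing it.

Let $N_\Omega$ be obtained by contracting all edges inside terminals. In $N_\Omega$ the vertices of a terminal are parallel, so we treat each terminal as one element. By Lemma~\ref{lm:cycles}, $\Omega$ is independent. We also fix a finite set $B\subseteq\Omega$.

\begin{definition}
A {\bf rail} is an infinite sequence of distinct terminals, with a chosen edge of $G$ between any two consecutive ones, whose members in $B$ form a non-empty initial segment. Given finitely many disjoint rails, let $K$ be the set of their edges, $K_0$ the set of those with both ends in $B$, and $U_0$ the set of their terminals in $B$.

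An element $g_0$ {\bf slides} along these rails if there are elements $g_1,g_2,\dots$ and finite sets $U_1,U_2,\dots$ of terminals on the rails with the following properties. The sets $U_0,U_1,\dots$ are pairwise disjoint, and each meets every rail. In $N_\Omega$, we have $g_k\in\cl(U_k)$ for all $k\geq0$, and $\cl(K\cup\{g_k\})$ does not depend on $k$.
\end{definition}

\begin{theorem}\label{thm:linear}
Suppose that finitely many elements are given, each sliding along some family of rails. Then there is a class of finite subsets of $\cl(B)$ in $N_\Omega$, called {\bf linear}, with the following properties.
\begin{enumerate}
\item[(L1)] Each terminal in $B$ is linear, and so is each edge between two terminals in $B$. For each of the given sliding elements, $\{g_0\}\cup K_0$ is linear.
\item[(L2)] The union of two linear sets is linear.
\item[(L3)] If $Y_1,Y_2$ are linear and $Y\subseteq\cl(Y_1)\cap\cl(Y_2)$ is a finite set with
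\[ \rk Y\geq\rk Y_1+\rk Y_2-\rk(Y_1\cup Y_2), \]
then $Y$ is linear. In particular, linearity depends only on the closure.
\item[(L4)] The restriction of $N_\Omega$ to any finite set of linear elements is a direct sum of matroids that are representable over division rings.
\end{enumerate}
\end{theorem}

We first join all terminals of the same sort to each other.

\begin{lemma}\label{lm:links}
The restriction of $N_\Omega$ to $\cl(\Omega)$ has an extension containing an independent set $\Omega^+\supseteq\Omega$, whose elements have sorts and are again called terminals, such that the following hold.
\begin{enumerate}
\item Any two terminals $u,v$ of the same sort form a three-element circuit with an element $\lk uv$, their {\bf link}. The three links among three terminals form a circuit. An edge of $G$ between two terminals in $\Omega$ is parallel to their link.
\item In each sort there are infinitely many disjoint quadruples $(p,q,u,v)$ in $\Omega^+\setminus\Omega$, each with a {\bf centre}: an element that forms three-element circuits both with $\lk pq,\lk uv$ and with $\lk pu,\lk qv$.
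\end{enumerate}
\end{lemma}

\begin{proof}
Fix names for the countably many new elements. It suffices to treat finitely many old and new elements at a time, since a diagonal subsequence of the resulting rank functions stabilises on every finite set. So choose finitely many terminals whose vertices span the old elements in $N$. The edges of the other terminals are independent over these vertices, so we may forget those terminals.

Consider a grid $T\times T'$ containing $n$ of the chosen terminals, where $T'$ has at least three arms. Let $R$ be an arm of $T$, and call the copies of $T'$ along $R$ columns. Take $n$ disjoint tails of paths $R\times\{w\}$ that avoid the terminals. The complement of any product of two balls around the roots is connected. Hence each exit is joined to each tail by $n$ disjoint paths avoiding the terminals. Let $H$ be the finite graph formed by all these paths and by initial segments of the exits and tails that contain their ends. Cut the tails at one column, beyond the rest of $H$. Fewer than $n$ vertices miss some exit, some tail, and some path between these two. By Menger's theorem, $H$ contains $n$ disjoint paths from the terminals to the last column.

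Continue these paths along $R$. In unused rows, choose as many disjoint squares as needed, declare their corners to be new terminals, and start a further path along $R$ at each corner; two corners of each square first step sideways. The current ends of all paths are now tokens on distinct vertices of $T'$. In each further column we may move one token to an adjacent free vertex, and the paths stay disjoint. Using three arms of $T'$ as stacks, we can make any two tokens adjacent. So after finitely many columns, any two of the paths are joined by an edge.

Do this in each grid, contract all edges of the terminals and of the paths, and take the joining edges as links. The edges of the paths are independent over the vertices of the terminals, so the matroid on the old elements is the one induced by $N_\Omega$. The remaining assertions follow from Lemma~\ref{lm:cycles} and the definition of a drawing.
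\end{proof}

Adjoin a loop $0$, which has every sort, and put $\lk u0=\lk 0u=u$ and $\lk uu=0$. Then $\lk uw\in\cl(\lk uv,\lk vw)$ for all $u,v,w$ of one sort. Next we make each sliding element available with arbitrary arguments.

\begin{lemma}\label{lm:relations}
The restriction of $N_\Omega$ to $\cl(B)$ has an extension containing a loop $0$, an independent set $\V\supseteq B$ of {\bf variables}, infinitely many of each sort, and the following elements, called {\bf relations}, whose arguments range over $\V\cup\{0\}$:
\begin{itemize}
\item for each sort, $\lk uv$ and $\mu(p,q,u,v)$, with arguments of that sort;
\item for each given sliding element, $\gamma(u_1,\dots,u_n)$, where $u_i$ has the sort of its $i$-th rail.
\end{itemize}
They have the following properties.
\begin{enumerate}
\item[(R1)] Each relation is spanned by its arguments, $\lk uu$ is a loop, and each of $u,v,\lk uv$ is spanned by the other two.
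\item[(R2)] For each kind $\theta$ of relation, $\theta(v_1,\dots,v_n)$ is spanned by $\theta(u_1,\dots,u_n)$ and the links $\lk{u_i}{v_i}$.
\item[(R3)] Each of $\mu(p,q,u,v),\lk pq,\lk uv$ is spanned by the other two. The same holds for $\mu(p,q,u,v),\lk pu,\lk qv$.
\item[(R4)] An edge between two terminals in $B$ is parallel to their link. If $u_1,\dots,u_n$ are the first terminals of the rails of $g_0$, then $\{g_0\}\cup K_0$ and $\{\gamma(u_1,\dots,u_n)\}\cup K_0$ have the same closure.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with two observations in the matroid of Lemma~\ref{lm:links}.

First, for a sliding element and $k\neq l$, let $K_{kl}$ consist of the links between terminals of $U_k\cup U_l$ that lie on a common rail. Link every other terminal of the rails to one terminal of $U_k$ on its rail. These additional links are independent over $U_k\cup U_l$, and together with $K_{kl}$ they have the same closure as $K$. Hence
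\begin{equation}\label{eq:slide}
\cl(K_{kl}\cup\{g_k\})=\cl(K_{kl}\cup\{g_l\}).
\end{equation}

Second, take two quadruples and contract the four links between corresponding terminals. This does not change the matroid on the span of either quadruple. Both centres now lie in $\cl(\lk pq,\lk uv)\cap\cl(\lk pu,\lk qv)$, which has rank at most $2+2-3=1$. So they are parallel.

Let $\V$ consist of $B$ and the terminals of infinitely many quadruples of each sort, leaving infinitely many unused. To each expression $\mu(p,q,u,v)$ assign an unused quadruple, and to each expression $\gamma(u_1,\dots,u_n)$ assign a set $U_k$ with $k\geq1$. There are countably many expressions, so the assigned sets can be chosen pairwise disjoint. Contract the link from each assigned terminal to the corresponding argument; for $U_k$, all terminals on the $i$-th rail correspond to $u_i$. These links are independent over $\V$, so nothing changes on $\cl(\V)$. Define the relation to be the assigned centre or the element $g_k$, respectively. Now (R1) and (R3) follow from Lemma~\ref{lm:links}, while (R2) and (R4) follow from that lemma and the two observations.
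\end{proof}

The reader may think of $\mu(p,q,u,v)$ as the equation $p-q=u-v$. We use it to intersect two spaces of equations, by forming the differences of their solutions.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We work in the matroid of Lemma~\ref{lm:relations}. Add four further variables of each sort to $B$, and write $B=\{b_1,\dots,b_n\}$. A {\bf system} is a finite set of relations, and its variables outside $B$ are {\bf auxiliary}. A variable $u$ counts as the relation $\lk u0$. All substitutions below respect sorts. We need two rules.

{\em Renaming.} An injective renaming of variables preserves the rank of a system. It suffices to see this when the new variables are disjoint from the old. The links from old to new variables are then independent over either set, and modulo these links the two systems have the same closure, by (R2).

{\em Elimination.} Let $Z$ be a finite set of relations and elements of $\cl(B)$, and let $\Psi$ be a system whose auxiliary variables do not occur in $Z$. Suppose that replacing each of these variables $v$ by some $h(v)$, which is $0$ or in $B$ or a variable of $Z$, carries $\Psi$ into $\cl(Z)$. Then
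\[ \rk(B\mid Z\cup\Psi)=\rk(B\mid Z). \]
Indeed, the set $H$ of links $\lk v{h(v)}$ is independent over $B\cup Z$, and $\Psi\subseteq\cl(Z\cup H)$ by (R2).

Given a finite set $Y\subseteq\cl(B)$ and systems $\Phi_1,\dots,\Phi_k$, rename their auxiliary variables so that none is shared, and put
\[ \rho(Y,\Phi_1,\dots,\Phi_k):=n-\rk(B\mid Y\cup\Phi_1\cup\dots\cup\Phi_k). \]
By elimination, adding a renamed copy of a system has no effect, so $\rho$ does not depend on the names chosen. Clearly $\rho$ is monotone, and $\rho(Y)=\rk Y$. After contracting $B$, the $\Phi_i$ are spanned by disjoint subsets of an independent set. Therefore
\[ \rho(Y,\Phi_1,\dots,\Phi_k)=\rk(Y\cup\Phi_1\cup\dots\cup\Phi_k)-\sum_i\rk(\Phi_i\mid B), \]
which shows that $\rho$ is submodular. For systems or finite subsets of $\cl(B)$, write $X\leq X'$ if $\rho(X,X')=\rho(X')$, and call $X,X'$ equivalent if $X\leq X'\leq X$. Two systems have a least upper bound $\Phi\vee\Psi$, namely their union after renaming.

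We now construct greatest lower bounds. Let $\Phi(a)$ and $\Psi(c)$ be copies of $\Phi$ and $\Psi$ on disjoint sets of new variables, in which $b_i$ has become $a_i$ and $c_i$, respectively. Write $a=\{a_1,\dots,a_n\}$ and $c=\{c_1,\dots,c_n\}$, and put
\[ \Theta=\Theta(\Phi,\Psi):=\Phi(a)\cup\Psi(c)\cup\{\mu(a_i,c_i,b_i,0):1\leq i\leq n\}. \]
By (R3), the last $n$ relations together with $a\cup c$ span $B$. So they are independent over the auxiliary variables of $\Theta$, and
\[ \rk(a\cup c\cup B\mid\Theta)=\rk(a\cup c\mid\Phi(a)\cup\Psi(c))=\rk(B\mid\Phi)+\rk(B\mid\Psi). \]
Modulo $B$, they have the same closure as the links $\lk{a_i}{c_i}$. Hence, by (R2) and renaming, $\rk(a\cup c\mid\Theta\cup B)=\rk(B\mid\Phi\vee\Psi)$. Subtracting gives $\rk(B\mid\Theta)$, and we obtain
\begin{equation}\label{eq:modular}
\rho(\Theta)=\rho(\Phi)+\rho(\Psi)-\rho(\Phi\vee\Psi).
\end{equation}

We have $\Theta\leq\Phi$ by elimination: send $\Phi(a)$ back to $\Phi$, send all variables of $\Psi(c)$ and all $c_i$ to $0$, and note that $\mu(b_i,0,b_i,0)$ is a loop by (R3). To see that $\Theta\leq\Psi$, regard $B$ as a system and put $\Xi:=\Theta(B,\Psi)$. Sending the variables of $\Phi(a)$ outside $a$ to $0$, and the other auxiliary variables to their counterparts in $\Xi$, shows that $\Theta(\Phi,\Psi)\leq\Xi$ for every $\Phi$. In particular, $\Theta(\Psi,\Psi)$ lies below both $\Psi$ and $\Xi$. By \eqref{eq:modular}, $\rho$ has the same value on these three systems, so they are equivalent. Thus $\Theta\leq\Xi\leq\Psi$.

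If $X\leq\Phi$ and $X\leq\Psi$, then submodularity gives $\rho(X,\Theta)+\rho(\Phi,\Psi)\leq\rho(\Phi)+\rho(\Psi)$, and so $X\leq\Theta$ by \eqref{eq:modular}. Hence the equivalence classes of systems form a lattice. It is modular, as $\rho$ is strictly increasing and satisfies \eqref{eq:modular}. The systems $\{b_1,\dots,b_i\}$ form a chain of length $n$. So $\rho$ is the height function, and the top element is a join of points.

By the theorems of Birkhoff and of Veblen and Young, a modular lattice of finite height whose top is a join of points is a product of subspace lattices of projective spaces, and each factor of height at least four is the subspace lattice of a vector space over a division ring; see \cite[Chapter IV]{Bir67} and \cite{VY10}. Every factor contains some $b_i$. Elements $b_i,b_j$ of one sort lie in the same factor, since their line has the third point $\lk{b_i}{b_j}$. So every factor has height at least four.

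Call a finite set $Y\subseteq\cl(B)$ linear if it is equivalent to a system. Then (L1) follows from (R4), and (L2) from the existence of joins. In (L3), let $Y_1,Y_2$ be equivalent to $\Phi,\Psi$. Then $Y\leq\Theta$ and $\rho(Y)\geq\rho(\Theta)$, so $Y$ is equivalent to $\Theta$. Finally, linear elements other than loops are equivalent to points of the lattice, and the rank of a set of them is the height of their join. This proves (L4).
\end{proof}

\section{Matroids with two skew circuits}\label{sec:skew}

\begin{theorem}\label{thm:skew}
Let $M$ be a tropically realisable matroid having two skew circuits, each with at least three elements. Then every connected component of $M$ is representable over a division ring.
\end{theorem}

\begin{proof}
We may assume that $M$ is simple and that $\N$ satisfies (N1)--(N3). Let $C=\{a_1,\dots,a_{p+1}\}$ and $C'=\{a'_1,\dots,a'_{q+1}\}$ be the circuits, and let $A$ be a basis of $M$ containing $a_1,\dots,a_p,a'_1,\dots,a'_q$.

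Put $s_i=a_i/a_{i+1}$, with indices modulo $p+1$, and give all arms of direction $s_i$ the label $a_{i+2}$. Let $T$ be the spider with root $1$ and arms of directions $s_1,\dots,s_{p+1}$; we call the last of these arms spare. For $i\leq p$, let $R_i$ be the arm from $a_i$ of direction $s_i$. Define $s'_j$, $T'$ and $R'_j$ in the same way from $C'$. For each element of $A$ we take a grid rooted at that element:
\[ R_i\times T'\ \text{ for }a_i,\qquad T\times R'_j\ \text{ for }a'_j,\qquad \beta T\times T'\ \text{ for any other }\beta\in A. \]

By Lemma~\ref{lm:arms}, the vertices and fillers of $T$ are independent. So are those of $R_1\cup\dots\cup R_p$, and likewise for $C'$. Let $X_n$ and $X'_n$ be the sets of ordinary monomials of degree $n$ in $a_1,\dots,a_p$ and in $a'_1,\dots,a'_q$. The products in $X_{n+1}X'_n$, $X_nX'_{n+1}$ and the sets $\beta X_nX'_n$ are together independent, by (N3). After clearing denominators in finite parts of the grids, Lemma~\ref{lm:products} verifies the hypothesis of Lemma~\ref{lm:draw}. So the grids are drawn in a contraction of $\N$, which still induces $M$ on $E\subseteq\cl(A)$.

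As terminals take the single vertices for which one coordinate is the root and the other lies on an arm that is not spare. They have disjoint exits. To see this, suppose by symmetry that the first factor of the grid has a spare arm. Terminals whose first coordinate is the root leave parallel to that arm, and the others leave parallel to an arm of the second factor. Let $B$ consist of the terminals at distance at most one from a root.

We describe two kinds of sliding elements. In both cases the rails start at roots, and $U_k$ consists of their terminals at distance $2k$ or $2k+1$ from the root.

First, let $e\in E\cap\cl(C)$, and put $t=s'_1$. Take the rails $a_i,a_it,a_it^2,\dots$ for $i\leq p$. By \eqref{eq:product}, the circuit $et^k(a'_2)^{-1}C'$ of $\N$ lies in $\cl(K)$, apart from its elements $et^k$ and $et^{k+1}$. So $e$ slides, with $g_k=et^{2k}$.

Second, let $e\in E$ be arbitrary and fix $i\leq p$. Write $a,b,d$ for $a_i,a_{i+1},a_{i+2}$, and put
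\[ s=a/b,\qquad F_i=C\setminus\{a,b\},\qquad F^\circ=F_i\setminus\{d\},\qquad A_1=(A\setminus C)\cup\{a\}. \]
Then $A^*=A_1\cup\{b\}\cup F^\circ$ is a basis of $M$. In $\N$, the elements $ea$ and $eb$ span each other modulo $eF_i$, and $eF_i$ is spanned by $F_i(A_1\cup\{b\})\cup F^\circ F^\circ$. By (N3), $F^\circ F^\circ$ is independent over $A^*(A_1\cup\{b\})$, which spans $ea$, $eb$ and $F_i(A_1\cup\{b\})$. So $F^\circ F^\circ$ may be omitted. Multiplying by $s^j/b$, we find that
\begin{equation}\label{eq:step}
es^j\text{ and }es^{j+1}\text{ span each other modulo } s^jb^{-1}F_iA_1\ \cup\ s^jF_i.
\end{equation}
Take the rails $\beta,\beta s,\beta s^2,\dots$ for $\beta\in A_1$. For $j\geq0$, the set $s^jb^{-1}F_iA_1$ consists of edges and fillers of these rails. For $j\geq1$, so does $s^jF_i=as^{j-1}b^{-1}F_i$. Moreover, $es^j$ is spanned by $A^*s^j$, which for $j\geq 1$ consists of $A_1s^j$, the vertex $as^{j-1}$ and fillers. So $es$ slides, with $g_k=es^{2k+1}$.

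Apply Theorem~\ref{thm:linear} to all these elements, and to those obtained by exchanging $C$ and $C'$. Each set $K_0$ is independent over $A$. So if $Y\subseteq E$ and $Y\cup K_0$ is linear, then $Y$ is linear, by (L3) applied to $Y\cup K_0$ and $A$. The first kind of sliding therefore shows that all elements of $E$ in $\cl(C)$ or $\cl(C')$ are linear. By \eqref{eq:step} with $j=0$, the set $\{e\}\cup F_i\cup K_0$ has the same closure as the linear set $\{es\}\cup K_0\cup F_i$. Hence $\{e\}\cup F_i$ is linear for all $e\in E$ and $i\leq p$. By symmetry and (L2), $\{e\}\cup C'$ is linear as well.

Now let $e\in E\setminus\cl(C')$. We claim that $e\notin\cl(F_i\cup C')$ for some $i\leq p$. In $M/C'$ the set $C$ is still a circuit, so $C\setminus\{a_i\}$ is independent, and the closures of its subsets $C\setminus\{a_1,\dots,a_i\}$ and $F_i$ meet in the closure of $C\setminus\{a_1,\dots,a_{i+1}\}$. By induction, only loops of $M/C'$ lie in the closures of all of $F_1,\dots,F_p$, which proves the claim. For such an $i$, (L3) applied to $\{e\}\cup F_i$ and $\{e\}\cup C'$ shows that $e$ is linear. Thus every element of $E$ is linear, and (L4) finishes the proof.
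\end{proof}

\section{Tropically realisable matroids of rank three are representable}\label{sec:planes}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a loopless matroid of rank three. Then $\B(M)$, with weight one on all maximal cones, is the variety of a tropical ideal if and only if $M$ is representable over a field.
\end{theorem}

In the next two propositions, $M$ is simple of rank three and $\N$ satisfies (N1)--(N3). A line of $M$ is {\bf long} if it has at least three points. We write $\N_2$ for the restriction of $\N$ to the set $EE$ of ordinary monomials of degree two.

\begin{proposition}\label{pro:division}
If every point of $M$ lies on at least two long lines, then $\N_2$ is representable over a division ring.
\end{proposition}

\begin{proof}
Choose circuits $\{x,y,y'\}$ and $\{x,z,z'\}$ on different lines, and put $s=y/x$ and $t=z/x$. Let $T$ be the spider with root $1$ and arms of directions $s,s^{-1},x/y'$. Let $T'$ be the one with directions $t,t^{-1},x/z'$. There are no fillers. The vertices of each spider are independent by Lemma~\ref{lm:arms}, and the products $(x^{n-i}y^i)(x^{n-j}z^j)$ with $0\leq i,j\leq n$ are independent by (N3). So by Lemmas~\ref{lm:products} and~\ref{lm:draw}, the grid $yzT\times T'$ is drawn in $\N$.

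Write $(i,j)$ for the vertex $yzs^it^j$, where $i,j\in\mathbb Z$. The edge from such a vertex $v$ to $vs$ is $vy'/x$, and the edge to $vt$ is $vz'/x$. The six monomials
\begin{gather*}
x^2=(-1,-1),\quad xy=(0,-1),\quad y^2=(1,-1),\\
xz=(-1,0),\quad yz=(0,0),\quad z^2=(-1,1)
\end{gather*}
form a basis of $\N_2$.

For $k\geq0$ let $I_k=\{-4k-4,\dots,-4k-1\}$. As terminals take the vertex $(0,0)$ and the paths $I_k\times\{j\}$ and $\{j\}\times I_k$ for $j\in\{-1,0,1\}$, merging the two paths through $(-1,-1)$. The following exits are pairwise disjoint. From $(0,0)$ go right. From $(-4k-2,1)$ go up. From $(-4k-2,0)$ follow the third arm of $T'$. From $(-4k-2,-1)$ go alternately down and left. For the remaining terminals use the mirror images of these paths.

Let $B$ consist of the six terminals that contain the six monomials above. By Lemma~\ref{lm:cycles}, contracting the edges inside terminals does not change $\N_2$.

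Take as rails the terminals met by the rows $j=-1,0,1$, going left from $(-j,j)$. Then $K_0=\{xy',yy',zy'\}$, which spans $y'E$. Let $f\in EE$ and $i\geq1$. The monomials $fs^{-i}$, $fs^{1-i}$ and $fs^{-i}y'/x$ form a circuit of $\N$. The last one is spanned by the edges $vs^{-i}y'/x$, where $v$ runs over the six monomials, and each of these edges lies in $K$ or inside a terminal. So $f$ slides, with $g_k=fs^{-4k-2}$ and $U_k=\{I_k\times\{j\}:j=-1,0,1\}$ for $k\geq1$. In the same way $f$ slides down the three columns. By Theorem~\ref{thm:linear}, the sets
\[ \{f\}\cup y'E\qquad\text{and}\qquad\{f\}\cup z'E \]
are linear for all $f\in EE$.

We now apply (L3) repeatedly, noting that $\rk(eE\cup e'E)=5$ for distinct $e,e'\in E$, by (N3). Let $m\in\{x,y,z\}$, and let $\ell$ be the line through $y'$ and $z'$. The set $mE$ is spanned by three terminals in $B$, and $m\ell$ by two edges between such terminals, so both are linear. For $e\notin\ell$, intersecting $mE$ with the two sets displayed above, for $f=em$, shows that $\{em,y'm\}$ and $\{em,z'm\}$ are linear. Hence so is $em$. A point $e\in\ell$ lies on a long line $P\neq\ell$. Since $P$ has two points off $\ell$, the set $mP$ is linear. Intersecting it with $m\ell$ shows that $em$ is linear in this case too.

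It follows that $eE$, which is spanned by $ex,ey,ez$, is linear for every $e\in E$. For $e\neq e'$, intersecting $eE$ and $e'E$ shows that $ee'$ is linear. If $P,P'$ are two long lines through $e$, then $eP$ and $eP'$ are spanned by such elements, and intersecting them shows that $e^2$ is linear. So all elements of $\N_2$ are linear. Finally, $M$ is connected, being simple of rank three without coloops. Its copies $eE$ meet pairwise and cover $EE$, so $\N_2$ is connected. Now apply (L4).
\end{proof}

The division ring obtained in this way need not be commutative. We show that the relations which are shared between different lines have commuting coefficients, and that all other relations can be replaced by generic ones.

\begin{proposition}\label{pro:field}
If $\N_2$ is representable over a division ring $D$, then $M$ is representable over a field.
\end{proposition}

\begin{proof}
Let the vectors $[ef]=[fe]$ represent $\N_2$ in a left vector space over $D$, and let $\varepsilon_f$ denote the unit vectors of $D^E$. For $e\in E$ and a long line $P$, put
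\[ W_P^e:=\Bigl\{w\in D^P\subseteq D^E:\ \sum_f w_f[ef]=0\Bigr\}. \]
This space has dimension $|P|-2$. A {\bf syzygy} at $e$ is a tuple $(w_P)$, indexed by the long lines, with $w_P\in W_P^e$ and $\sum_Pw_P=0$. Let $L_P^e\subseteq W_P^e$ be the space of $P$-components of syzygies, and let $L^e=\sum_PL_P^e$. Let $N^e$ be the matroid on $E$ represented by the unit vectors in $D^E/L^e$.

A {\bf step} from $a$ to $b$ is a triple $(a,b,c)$ of distinct collinear points. A {\bf class} is a maximal set of points connected by steps. Each long line lies in one class, so $N^e$ is the direct sum of its restrictions to the classes.

{\em Transport along a step.} Let $(a,b,c)$ be a step on the line $Q$. For each $f\in E$ the set $\{af,bf,cf\}$ is a circuit, so
\begin{equation}\label{eq:lambda}
[af]=\lambda_f[bf]+\lambda'_f[cf]
\end{equation}
with non-zero $\lambda_f,\lambda'_f\in D$. Let $\lambda$ be the diagonal matrix with entries $\lambda_f$, acting on $D^E$ from the right. The reverse step $(b,a,c)$ has matrix $\lambda^{-1}$.

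Let $P\neq Q$ be a long line. One of $b,c$ is not on $P$, so $bP\cup cP$ has rank four by Lemma~\ref{lm:pole}; that is, $bP$ and $cP$ are skew. Substituting \eqref{eq:lambda} into a relation $w\in W_P^a$ therefore gives $w\lambda\in W_P^b$. If $(w_P)$ is a syzygy at $a$, then $w_Q\lambda=-\sum_{P\neq Q}w_P\lambda$ is a relation among the $[bf]$ with support in $Q$, so it lies in $W_Q^b$. Thus $(w_P\lambda)$ is a syzygy at $b$. Using also the reverse step, we conclude that
\begin{equation}\label{eq:transport}
L^a\lambda=L^b.
\end{equation}
In particular, $N^e$ depends only on the class of $e$.

{\em Commutativity.} Fix $e$, with class $E_0$, and let $E'\subseteq E_0$ be the connected component of $N^e$ containing $e$. We claim that $N^e|E'$ is representable over a commutative subfield of $D$.

Choose a spanning tree of steps in $E_0$. Rescale the vectors $[ae]$ with $a\neq e$ so that $\lambda_e=1$ for each step in the tree. Let $D_0$ be the division subring generated by the entries $\lambda_e$ of all steps in $E_0$. The relations \eqref{eq:lambda} with $f=e$ span the spaces $W_P^e$ with $P\subseteq E_0$; here we use that $[ae]=[ea]$. Their coefficients lie in $D_0$, because $\lambda'_e$ belongs to the step $(a,c,b)$. So these spaces are defined over $D_0$, and hence so is $L^e\cap D^{E_0}$.

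Let $\gamma=\lambda_e$ be one of the generators of $D_0$. Complete its step, through the tree, to a closed walk based at $e$, and let $\Lambda$ be the product of the diagonal matrices along this walk. Then $\Lambda_e=\gamma$, and $L^e\Lambda=L^e$ by \eqref{eq:transport}.

Choose a basis $A$ of $N^e|E'$. For each $f\in E'\setminus A$ there is a unique vector of the form $\varepsilon_f-\sum_{b\in A}\alpha_{fb}\varepsilon_b$ in $L^e$, and its coefficients lie in $D_0$. The bipartite graph on $E'$ formed by the pairs $fb$ with $\alpha_{fb}\neq0$ is connected. Rescaling the coordinates other than $e$ by elements of $D_0$, we may assume that $\alpha_{fb}=1$ on a spanning tree of this graph. This conjugates each $\Lambda$ by a diagonal matrix and does not change $\Lambda_e$. By uniqueness, $L^e\Lambda=L^e$ gives
\[ \Lambda_f\,\alpha_{fb}=\alpha_{fb}\,\Lambda_b. \]
On the spanning tree, this says that all entries of $\Lambda$ on $E'$ equal $\gamma$. It then says that every $\alpha_{fb}$ commutes with $\gamma$. As this holds for all generators, the $\alpha_{fb}$ lie in the centre of $D_0$. This proves the claim.

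{\em Generic relations.} Choose one point $e$ in each class $E_0$, and let $N$ be the direct sum of the matroids $N^e|E_0$. It does not depend on these choices, so the claim applies to each of its components. The fields involved all have the characteristic of $D$. Hence $N$ is representable over a single infinite field $\Bbbk$.

For a long line $P$ in the class of a chosen point $e$, put $k_P=\dim W_P^e/L_P^e$. Then
\begin{equation}\label{eq:line}
\rk_N(P)\leq|P|-\dim L_P^e=k_P+2.
\end{equation}
Let $S$ be a basis of $M$. For each $P\subseteq E_0$, lift a basis of $W_P^e/L_P^e$ to $W_P^e$. These lifts and the $\varepsilon_f$ with $f\in S\cap E_0$ are independent modulo $L^e$. Indeed, in a dependence the coefficients of the $\varepsilon_f$ vanish, because the vectors $[ef]$ with $f\in S$ are independent. What remains is a syzygy, so its $P$-component lies in $L_P^e$, and the other coefficients vanish too. By exchange, we may replace each lift by a unit vector in its support. Thus $S$ can be extended to an independent set of $N$ by adding $k_P$ further elements from each long line $P$.

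Now represent $N$ over $\Bbbk$, and choose $k_P$ generic vectors in the span of each $P$. By the previous paragraph, they are independent together with any basis of $M$. In the quotient by all these vectors, every basis of $M$ is therefore independent, and every long line has rank at most two by \eqref{eq:line}. A generic projection of this quotient to $\Bbbk^3$ represents $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ is representable, choose a representation over an infinite field with the trivial valuation. The tropicalisation of the ideal generated by its linear relations is a tropical ideal, and its variety is $\B(M)$ with weight one; see \cite{MR18} and \cite[Chapter 4]{MS15}.

For the converse, by Proposition~\ref{pro:N} it suffices to show that a matroid of rank at most three admitting a matroid $\N$ with (N1)--(N3) is representable. Let $M$ be a counterexample with as few elements as possible. Then $M$ is simple of rank three and has no coloop. Suppose that a point $e$ lies on at most one long line. Represent $M\setminus e$ over an infinite field. Place $e$ generically on that line, or generically in the plane if there is no such line. This represents $M$, a contradiction. So every point lies on at least two long lines, and Propositions~\ref{pro:division} and~\ref{pro:field} show that $M$ is representable after all.
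\end{proof}

Together with Anderson's two theorems quoted in the introduction, this gives the following.

\begin{corollary}\label{cor:minors}
A matroid of rank three has a $d$-th symmetric power for every $d$ if and only if it is representable over a field. If a matroid of any rank is tropically realisable, then each of its minors of rank three is representable over a field.
\end{corollary}

\section{Concluding remarks}

Every star of the variety of a tropical ideal is the variety of an initial ideal \cite{MR22}. So Theorem~\ref{thm:skew} and Corollary~\ref{cor:minors} also give local obstructions for arbitrary balanced complexes: they apply to every Bergman fan that occurs as a star. We do not know whether the analogue of Theorem~\ref{thm:main} holds for valuated matroids of rank three.

We do not obtain a classification in rank four or more. Proposition~\ref{pro:field} uses that a matroid of rank three is determined by its lines, so we make no claim about commutativity in higher rank. The necessary condition in Theorem~\ref{thm:skew} is not sufficient: the direct sum of the non-Pappus matroid and $U_{2,3}$ satisfies it, but is excluded by Corollary~\ref{cor:minors}. Also, $V_8$ has no two skew circuits, so our results do not contain Nakajima's theorem.

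The assumption on the weights enters only through Proposition~\ref{pro:N}, but it is needed there. It would be interesting to know which Bergman fans of rank three are realised with other weights.

Finally, by Corollary~\ref{cor:minors}, each non-representable matroid of rank three has a least degree $d$ in which it has no symmetric power. We have not tried to bound $d$, and we do not know whether it must grow with the size of the matroid.

\end{document}
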